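\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,latexsym}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\1{{\bf 1}}
\def\sA{{\mathcal A}}
\def\sB{{\mathcal B}}
\def\EE{{\mathcal E}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\e{{\mathbf e}}
\def\eps{\varepsilon}
\def\wt{\widetilde}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\usepackage{hyperref}
\begin{document}
\title[A short proof of the boundary Harnack principle]{A short proof of the boundary Harnack principle for Markov processes with jump kernels decaying at the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Song and Vondra\v{c}ek proved a boundary Harnack principle with decay rate $x_d^p$ for symmetric jump processes in the half-space $\R^d_+$ that have a critical killing function and a jump kernel $|x-y|^{-d-\alpha}\sB(x,y)$ which may vanish at the boundary. We give a short proof of their theorem. It works in every dimension and for all $p\in((\alpha-1)_+,\alpha+(\beta_1\wedge\beta_2))$, where $\beta_1,\beta_2$ are the decay exponents of $\sB$. We compare $f(x)/x_d^p$ directly with a weighted integral of the harmonic function $f$, by stopping the process at its first large jump. The Harnack inequality, Carleson's estimate, the box method and Green function estimates are not used.
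\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

General results on the boundary Harnack principle (BHP) for jump processes, such as those of \cite{BKK15, CC, RS}, assume that nearby points send jumps to a distant set at comparable rates. For subordinate killed stable processes this is false near the boundary, where the jump kernel tends to zero. Kim, Song and Vondra\v{c}ek \cite{KSV} introduced a large class of processes with such kernels, and their main result in the half-space is a BHP with an explicit decay rate. The purpose of this paper is to give a much shorter proof of that result.

We begin with the setting. Let $d\ge1$, $\alpha\in(0,2)$, $\R^d_+=\{x=(\wt x,x_d):x_d>0\}$ and $\e=(\wt 0,1)$. When $d=1$, the variables in $\R^{d-1}$ and the integrals over them are to be dropped. The jump kernel is $J(x,y)=|x-y|^{-d-\alpha}\sB(x,y)$, where the Borel function $\sB$ satisfies the four conditions below. In \cite{KSV} they are called (B1), (B4), (B7) and (B8).

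\medskip
\noindent\textbf{(A1)} $\sB$ is symmetric on $\R^d_+\times\R^d_+$.

\medskip
\noindent\textbf{(A2)} In case $\alpha\ge1$, for some $\theta>\alpha-1$ and $C_1>0$,
$$
|\sB(x,x)-\sB(x,y)|\le C_1\Big(\frac{|x-y|}{x_d\wedge y_d}\Big)^{\theta},\qquad x,y\in\R^d_+.
$$

\noindent\textbf{(A3)} $\sB(x,y)\asymp\sA\big(x_d/|x-y|,\,y_d/|x-y|\big)$, where
$$
\sA(a,b):=s^{\beta_1}t^{\beta_2}\log^{\beta_3}\Big(1+\frac ts\Big)\log^{\beta_4}\Big(1+\frac1t\Big),\qquad s:=a\wedge b\wedge1,\quad t:=(a\vee b)\wedge1 .
$$
The parameters $\beta_1,\dots,\beta_4$ are non-negative, $\beta_3=0$ if $\beta_1=0$, and $\beta_4=0$ if $\beta_2=0$.

\medskip
\noindent\textbf{(A4)} $\sB(\Theta x,\Theta y)=\sB(x,y)$ for every map $\Theta x=rx+(\xi,0)$ with $r>0$ and $\xi\in\R^{d-1}$.

\medskip
For $p\in((\alpha-1)_+,\alpha+\beta_1)$, the killing function is $\kappa(x)=C(\alpha,p,\sB)x_d^{-\alpha}$, with
\begin{equation}\label{e:C}
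C(\alpha,p,\sB):=\int_{\R^{d-1}}\int_0^1\frac{(s^p-1)(1-s^{\alpha-p-1})}{(1-s)^{1+\alpha}}\,
\frac{\sB\big(((1-s)\wt u,1),s\e\big)}{(|\wt u|^2+1)^{(d+\alpha)/2}}\,ds\,d\wt u .
\end{equation}
Consider the regular Dirichlet form on $L^2(\R^d_+)$ obtained by closing
$$
\EE(u,v):=\frac12\int_{\R^d_+}\int_{\R^d_+}(u(x)-u(y))(v(x)-v(y))J(x,y)\,dy\,dx+\int_{\R^d_+}uv\kappa\,dx
$$
on $C_c^\infty(\R^d_+)$. As in \cite[Subsection 3.1]{KSV}, $Y=(Y^1,\dots,Y^d)$ denotes the version of the associated Hunt process that starts from every point and has absolutely continuous transition probabilities. Its cemetery is $\partial$, and all functions are set to zero there.

For an open set $U$, put $\tau_U:=\inf\{t\ge0:Y_t\notin U\}$. We write $U\Subset V$ if $U$ is open and $\overline U$ is a compact subset of $V$. A Borel function $f:\R^d_+\to[0,\infty)$ is \emph{harmonic} in an open set $V\subset\R^d_+$ if $f(x)=\E_xf(Y_{\tau_U})$ whenever $x\in U\Subset V$. Finally, let
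$$
D_\xi(r):=\{x\in\R^d:|\wt x-\xi|<r,\ 0<x_d<r\},\qquad D(r):=D_{\wt 0}(r).
$$

\begin{thm}[Boundary Harnack principle]\label{t:BHP}
Suppose that \textbf{(A1)}--\textbf{(A4)} hold and that
\begin{equation}\label{e:range}
(\alpha-1)_+<p<\alpha+(\beta_1\wedge\beta_2).
\end{equation}
There is a constant $C_2$ with the following property. If $r>0$, $\xi\in\R^{d-1}$, and $f:\R^d_+\to[0,\infty)$ is harmonic in $D_\xi(2r)$ and vanishes continuously on $B((\xi,0),2r)\cap\partial\R^d_+$, then
$$
\frac{f(x)}{x_d^p}\le C_2\,\frac{f(y)}{y_d^p},\qquad x,y\in D_\xi(r/2).
$$
\end{thm}

In \cite[Theorem 1.3]{KSV} this is proved for $p\in((\alpha-1)_+,\alpha+\beta_1)$ in two cases: (a) $\beta_1=\beta_2$ and $\beta_3=\beta_4=0$; (b) $p<\alpha$. Both are contained in \eqref{e:range}. The proof there rests on the Harnack inequality, Carleson's estimate, test functions analysed by Taylor expansions of high order, an extension of Dynkin's formula by mollification, and the box method.

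The range \eqref{e:range} is also known. The same authors reached it in \cite[Theorem 1.2]{KSV-G}, for $d>(\alpha+\beta_1+\beta_2)\wedge2$, by adding sharp Green function estimates to these tools. They also showed that the BHP fails for $\alpha+\beta_2\le p<\alpha+\beta_1$ when $d\ge2$ and $d>\alpha+\beta_1+\beta_2$, so the range cannot be enlarged in general. Together with Cho, they extended the theory to $C^{1,1}$ open sets in dimension $d\ge2$ in \cite{CKSV}. The recent paper \cite{CKSV26}, on kernels that blow up at the boundary, again passes through barrier functions, a box method, Green potential estimates and Carleson's estimate.

What is new here is the proof. For $r=1$ and $\xi=\wt0$ we show directly that
\begin{equation}\label{e:factor}
f(x)\asymp x_d^p\int_{\R^d_+}f(y)k(y)\,dy,\qquad x\in D(1/2),
\end{equation}
for an explicit weight $k$. Let $h(x)=x_d^p$ and $w(x)=x_d^{p+\gamma-\alpha}$, with $\gamma>0$ small. The constant \eqref{e:C} is chosen so that $Lh=0$, where $L$ is the generator of $Y$. We make three observations.

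First, $|L(h\phi)|\le cw$ near the boundary for every smooth cut-off function $\phi$, by scaling. No special test function is therefore needed. Second, the expected integral of $w(Y_t)$ over the time spent below height $\eta$ is at most $c\eta^\gamma h(x)$. The reason is that $Y$ reaches height $a$ with probability at most $(x_d/a)^p$ and is killed at most once. These two facts give the lower bound in \eqref{e:factor}. Third, if $Y$ is stopped at its first jump longer than $\delta$, then the whole expected integral of $w(Y_t)$ is at most $c\delta^\gamma h(x)$. Paths that leave a ball without such a jump then contribute only a small error to $f(x)$. Absorbing this error gives the upper bound.

Several ideas are borrowed. Estimates of the form \eqref{e:factor} go back to Bogdan, Kulczycki and Kwa\'snicki \cite{BKK08}; see also \cite{BKK15}. Ros-Oton and Serra \cite{RS} gave a short proof of the BHP for uniformly elliptic kernels from upper and lower bounds by a weighted $L^1$ norm. The upper bound they use is due to Caffarelli and Silvestre \cite{CS}, and, as in that paper, we work with a supremum weighted by a power of the distance to the edge of the domain. Splitting a path at its first large jump is a classical device, see Meyer \cite{M}, and \cite{BGK} for its use in heat kernel bounds.

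The paper is arranged as follows. Section \ref{s:estimates} contains the calculations with $J$ and $L$, Section \ref{s:exit} gives two estimates for the process, and Section \ref{s:bhp} proves Theorem \ref{t:BHP}. From \cite{KSV} we take only the process $Y$, without which the theorem cannot be stated. The other external inputs are textbook facts on Hunt processes and Dirichlet forms, chiefly the L\'evy system formula \eqref{e:levy}.

Constants $C_i$ keep their values throughout, while constants $c,c_i$ are local to a proof. Unless indicated otherwise, they are positive and depend only on $d,\alpha,p$ and $\sB$. The relation $\asymp$ means that the ratio of the two sides lies between two such constants. Integrals in $dy$ are always restricted to $\R^d_+$.

\section{Estimates in the half-space}\label{s:estimates}

From now on \textbf{(A1)}--\textbf{(A4)} and \eqref{e:range} are in force. Fix $\gamma\in(0,\alpha\wedge1)$ and $\beta\in\R$, possibly negative, such that
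\begin{equation}\label{e:gamma}
p+\gamma-\alpha<\beta<\beta_1\wedge\beta_2,
\end{equation}
and define
$$
h(y):=y_d^p,\qquad w(y):=y_d^{p+\gamma-\alpha},\qquad
k(y):=\frac{1}{(1+|y|)^{d+\alpha}}\,\sA\Big(\frac1{1+|y|},\frac{y_d}{1+|y|}\Big).
$$

\subsection{The jump kernel}
We need three properties of $\sA$. It is bounded, being the product of the bounded functions $(s/t)^{\beta_1}\log^{\beta_3}(1+t/s)$ and $t^{\beta_1+\beta_2}\log^{\beta_4}(1+1/t)$. Next, put $\nu:=\beta_1+\beta_2+2\beta_3+\beta_4$. Since $\log(1+\lambda u)\le\lambda\log(1+u)$ for $\lambda\ge1$ and $u>0$,
\begin{equation}\label{e:doubling}
\sA(a',b')\le\lambda^{\nu}\sA(a,b)\qquad\text{if }a'/a,\ b'/b\in[1/\lambda,\lambda].
\end{equation}
Finally,
\begin{equation}\label{e:decay}
\sA(a,b)\le c\,(a/a')^{\beta}\sA(a',b),\qquad 0<a\le a'\le1,\quad b>0.
\end{equation}
To check \eqref{e:decay} we may take $b\le1$. Up to factors depending only on $b$, the function $a\mapsto a^{-\beta}\sA(a,b)$ equals $(a/b)^{\beta_1-\beta}\log^{\beta_3}(1+b/a)$ on $(0,b]$, and $a^{\beta_2-\beta}\log^{\beta_4}(1+1/a)\log^{\beta_3}(1+a/b)$ on $[b,1]$. For $\eps>0$ and $q\ge0$, the function $u^\eps\log^q(1+1/u)$ is comparable on $(0,1]$ to an increasing function. Hence so are both pieces, uniformly in $b$, and \eqref{e:decay} follows.

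Part (b) of the next lemma is a version of \cite[Lemma 7.1]{KSV-G} that keeps track of the distance between the two points. Let $N:=d+\alpha+\nu$.

\begin{lemma}\label{l:kernel}
There is a constant $C_3$ such that the following hold.
\begin{itemize}
\item[(a)] For all $z\in\R^d_+$,
$$
\int_{|y-z|\ge z_d/2}h(y)|y-z|^\gamma J(z,y)\,dy\le C_3w(z).
$$
\item[(b)] For all $\delta\in(0,1]$, $z\in D(2)$ and $y\in\R^d_+$ with $|y-z|\ge\delta$,
$$
C_3^{-1}(\delta z_d)^Nk(y)\le J(z,y)\le C_3\delta^{-N}w(z)k(y).
$$
\end{itemize}
\end{lemma}

\pf Write $R=|y-z|$.

(a) By \textbf{(A4)} it is enough to take $z=\e$. The integrand is bounded for $1/2\le R\le1$. For $R\ge1$ we have $y_d\le2R$, and $\sB(\e,y)\le c_1R^{-\beta}$ by \eqref{e:decay} with $a'=1$. The integrand is then at most $c_2R^{-d+p+\gamma-\alpha-\beta}$, which is integrable by \eqref{e:gamma}.

(b) Let $\ell=1+|y|$. Since $|z|<3$, we have $R/3\le\ell\le5R/\delta$. By \textbf{(A3)} and \eqref{e:doubling}, $J(z,y)$ is within a factor $c_3\delta^{-N}$ of
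$$
\ell^{-d-\alpha}\sA\Big(\frac{z_d}{2\ell},\frac{y_d}{\ell}\Big).
$$
As $z_d<2$, \eqref{e:doubling} and \eqref{e:decay} place this quantity between $(z_d/2)^{N}k(y)$ and $c_4z_d^\beta k(y)$. Finally, $z_d^\beta\le c_5w(z)$ by \eqref{e:gamma}. \qed

\subsection{Analysis of the generator}
For $z\in\R^d_+$, set
$$
L_\eps u(z):=\int_{|y-z|>\eps}(u(y)-u(z))J(z,y)\,dy-\kappa(z)u(z),\qquad Lu(z):=\lim_{\eps\downarrow0}L_\eps u(z).
$$
By Lemma \ref{l:kernel}(a) and the following lemma, $Lu$ is well defined whenever $u\in C^2(\R^d_+)$ and $u/h$ is bounded.

\begin{lemma}\label{l:pv}
There is a constant $C_4$ such that for all $u\in C^2(\R^d_+)$, $z\in\R^d_+$ and $\eps>0$,
$$
\Big|\int_{\eps<|y-z|<z_d/2}(u(y)-u(z))J(z,y)\,dy\Big|\le C_4z_d^{-\alpha}\sup_{B(z,z_d/2)}\big(z_d|\nabla u|+z_d^2|\nabla^2u|\big).
$$
Moreover, the integral converges as $\eps\downarrow0$.
\end{lemma}

\pf By \textbf{(A4)} we may take $z=\e$. Expand $u$ to first order at $\e$. The remainder is absolutely integrable against $J(\e,\cdot)$, and so is the linear term if $\alpha<1$. If $\alpha\ge1$, we may replace $\sB(\e,y)$ by $\sB(\e,y)-\sB(\e,\e)$ in the linear term, because $y-\e$ is odd about $\e$. By \textbf{(A2)}, the new integrand is bounded by $c|\nabla u(\e)|\,|y-\e|^{1+\theta-d-\alpha}$, which is integrable. \qed

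Part (a) below is \cite[Lemma 5.4]{KSV}, which follows a computation in \cite{BBC}. We reprove it, using the same inversion.

\begin{lemma}\label{l:generator}
\begin{itemize}
\item[(a)] We have $0<C(\alpha,p,\sB)<\infty$, and $Lh=0$ in $\R^d_+$.
\item[(b)] There is a constant $C_5$ such that, if $\Lambda\ge1$ and $\phi:\R^d\to[0,1]$ is smooth with $|\nabla\phi|+|\nabla^2\phi|\le\Lambda$, then
$$
|L(h\phi)(z)|\le C_5\Lambda w(z),\qquad z\in D(2).
$$
\end{itemize}
\end{lemma}

\pf (a) By \textbf{(A4)} it suffices to compute $Lh(\e)$. The involution $y^*:=(-\wt y/y_d,1/y_d)$ has Jacobian of modulus $y_d^{-d-1}$, and $|y^*-\e|=|y-\e|/y_d$. The map $x\mapsto y_dx+(\wt y,0)$ sends $\e$ to $y$ and $y^*$ to $\e$, so $J(\e,y^*)=y_d^{d+\alpha}J(\e,y)$ by \textbf{(A1)} and \textbf{(A4)}. Therefore
$$
\int_{y_d>1,\,|y-\e|>\eps}(y_d^p-1)J(\e,y)\,dy=\int_{y_d<1,\,|y-\e|>\eps y_d}(y_d^{-p}-1)y_d^{\alpha-1}J(\e,y)\,dy .
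$$
Replacing $\eps y_d$ by $\eps$ on the right removes a set of volume $O(\eps^{d+1})$ on which the integrand is $O(\eps^{1-d-\alpha})$. Adding the part of $L_\eps h(\e)$ that comes from $\{y_d<1\}$, we obtain
$$
L_\eps h(\e)+\kappa(\e)=\int_{y_d<1,\,|y-\e|>\eps}(y_d^p-1)(1-y_d^{\alpha-p-1})J(\e,y)\,dy+O(\eps^{2-\alpha}).
$$
The left side stands for the integral term of $L_\eps h(\e)$, which has a finite limit by Lemmas \ref{l:kernel}(a) and \ref{l:pv}. On the right the integrand is positive, since $p>(\alpha-1)_+$. The substitution $y=(-(1-s)\wt u,s)$ and \textbf{(A4)} identify the limit with \eqref{e:C}. This proves both claims.

(b) Fix $z\in D(2)$ and let $u:=h\,(\phi-\phi(z))$. Then $u(z)=0$, and $L(h\phi)(z)=Lu(z)$ by (a). On $B(z,z_d/2)$ we have $|\nabla u|+z_d|\nabla^2u|\le c_1\Lambda z_d^p$. By Lemma \ref{l:pv}, this ball contributes at most $c_2\Lambda z_d^{p+1-\alpha}\le c_3\Lambda w(z)$ to $|Lu(z)|$. Outside the ball, use $|u(y)|\le\Lambda h(y)|y-z|^\gamma$ and Lemma \ref{l:kernel}(a). \qed

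\section{Exit and occupation time estimates}\label{s:exit}

We recall the L\'evy system formula, see \cite[Theorem 5.3.1 and Section A.3]{FOT}. Let $F\ge0$ be a Borel function on $\R^d_+\times(\R^d_+\cup\{\partial\})$ that is zero on the diagonal, and put $F(\partial,\cdot)=0$. Then for every $x\in\R^d_+$ and every stopping time $S$,
\begin{equation}\label{e:levy}
\E_x\sum_{0<t\le S}F(Y_{t-},Y_t)=\E_x\int_0^S\Big(\int F(Y_t,y)J(Y_t,y)\,dy+\kappa(Y_t)F(Y_t,\partial)\Big)dt .
\end{equation}
The general theory gives this for quasi-every $x$. It extends to every $x$ in the usual way: by absolute continuity it applies to the process restarted at time $\eps$, and one lets $\eps\downarrow0$.

The choice $F(z,y)=\1_{\{y=\partial\}}$ gives $\E_x\int_0^\infty\kappa(Y_t)\,dt\le1$. In particular, $\E_x\tau_U<\infty$ for bounded $U$.

\begin{lemma}\label{l:exit}
There is a constant $C_6$ with the following property. Let $x\in U\Subset D(2)$ and let $S\le\tau_U$ be a stopping time. Then
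\begin{equation}\label{e:mart}
\E_xh(Y_S)=h(x),
\end{equation}
and for all $r\in(0,1]$,
\begin{equation}\label{e:exit}
\E_x\big[h(Y_S);\,Y_S\notin B(x,r)\big]\le C_6r^{-2}\,\E_x\int_0^Sw(Y_t)\,dt .
\end{equation}
\end{lemma}

\pf We first verify Dynkin's formula
\begin{equation}\label{e:dynkin}
\E_xu(Y_S)=u(x)+\E_x\int_0^SLu(Y_t)\,dt
\end{equation}
for $u\in C_c^\infty(\R^d_+)$. The argument is routine; compare \cite[Subsection 3.2]{KSV}. By Lemma \ref{l:pv} and the boundedness of $\sB$, we have $|L_\eps u(z)|\le c(u)(1+|z|)^{-d-\alpha}$ uniformly in $\eps$. Symmetry of $J$ and dominated convergence give $\EE(u,v)=-\int vLu\,dy$ for $v\in C_c^\infty(\R^d_+)$. Thus $u$ belongs to the domain of the $L^2$-generator, and the semigroup of $Y$ satisfies $P_tu-u=\int_0^tP_sLu\,ds$ almost everywhere. Apply $P_\eps$ and let $\eps\downarrow0$. By absolute continuity of $P_\eps$ and right continuity of the paths, the identity holds everywhere. Hence $u(Y_t)-\int_0^tLu(Y_s)\,ds$ is a $\P_x$-martingale. Since $\E_xS<\infty$, optional stopping yields \eqref{e:dynkin}.

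If $u\ge0$ vanishes in a neighborhood of $\overline U$, then \eqref{e:dynkin} is \eqref{e:levy} with $F(z,y)=\1_{\overline U}(z)u(y)$. For smooth $\phi:\R^d\to[0,1]$, the function $h\phi$ is the sum of such a function and one in $C_c^\infty(\R^d_+)$. So \eqref{e:dynkin} holds for $u=h\phi$.

Taking $\phi=1$ and using $Lh=0$ gives \eqref{e:mart}. For \eqref{e:exit}, choose $\phi$ with $\phi(x)=0$, $\phi=1$ outside $B(x,r)$ and $|\nabla\phi|+|\nabla^2\phi|\le cr^{-2}$, and apply Lemma \ref{l:generator}(b). \qed

Estimates of the next type are obtained in \cite[Section 5]{KSV} from test functions and in \cite[Section 6]{KSV-G} from Green function bounds. Here the critical killing does the work.

\begin{lemma}\label{l:occupation}
There is a constant $C_7$ such that for all $x\in U\Subset D(2)$ and $\eta>0$,
$$
\E_x\int_0^{\tau_U}w(Y_t)\1_{\{Y_t^d\le\eta\}}\,dt\le C_7\eta^\gamma h(x).
$$
\end{lemma}

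\pf For $a>0$ let $\sigma:=\inf\{t\ge0:Y_t^d>a\}$. Apply \eqref{e:levy} with $S=\tau_U$ and $F(z,y)=\1_{\{z_d>a,\,y=\partial\}}$. The sum on the left is at most one, and it is zero unless $\sigma<\tau_U$. Together with \eqref{e:mart}, this gives
$$
\E_x\int_0^{\tau_U}\kappa(Y_t)\1_{\{Y_t^d>a\}}\,dt\le\P_x(\sigma<\tau_U)\le a^{-p}\,\E_xh(Y_{\sigma\wedge\tau_U})=a^{-p}h(x).
$$
Multiply by $(p+\gamma)a^{p+\gamma-1}$ and integrate over $a\in(0,\eta)$. The result is
$$
C(\alpha,p,\sB)\,\E_x\int_0^{\tau_U}(Y_t^d)^{-\alpha}(Y_t^d\wedge\eta)^{p+\gamma}\,dt\le\frac{p+\gamma}{\gamma}\,\eta^\gamma h(x),
$$
and the integrand equals $w(Y_t)$ when $Y^d_t\le\eta$. \qed

\section{Boundary Harnack principle}\label{s:bhp}

We now prove the two halves of \eqref{e:factor}, starting with the lower bound.

\begin{prop}\label{p:lower}
There is a constant $C_8$ such that every $f:\R^d_+\to[0,\infty)$ which is harmonic in $D(2)$ satisfies
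$$
f(x)\ge C_8h(x)\int fk\,dy,\qquad x\in D(1/2).
$$
\end{prop}

\pf First let $x\in D(3/2)$, and put
$$
U:=\{y\in B(x,1/8)\cap\R^d_+:h(y)>h(x)/4\}\Subset D(2).
$$
If $Y_{\tau_U}\in B(x,1/8)$, then $h(Y_{\tau_U})\le h(x)/4$. So Lemmas \ref{l:exit} and \ref{l:occupation} give, for every $\eta>0$,
$$
h(x)\le\frac{h(x)}4+64C_6\Big(C_7\eta^\gamma h(x)+\E_x\int_0^{\tau_U}w(Y_t)\1_{\{Y_t^d>\eta\}}\,dt\Big).
$$
Fix $\eta\in(0,1)$ with $64C_6C_7\eta^\gamma\le1/4$. Since $w$ is bounded on $\{\eta<y_d<2\}$, we get
$$
\E_x\int_0^{\tau_U}\1_{\{Y_t^d>\eta\}}\,dt\ge c_1h(x).
$$
By Lemma \ref{l:kernel}(b), $J(z,y)\ge c_2k(y)$ if $z\in U$, $z_d>\eta$ and $y\notin B(x,1/4)$. Harmonicity and \eqref{e:levy} now show that, for all $x\in D(3/2)$,
\begin{equation}\label{e:outside}
f(x)\ge\E_x\int_0^{\tau_U}\int_{B(x,1/4)^c}f(y)J(Y_t,y)\,dy\,dt\ge c_3h(x)\int_{B(x,1/4)^c}fk\,dy .
\end{equation}

It remains to recover the integral over the missing ball. Let $x\in D(1/2)$ and $E:=\{z\in D(3/2):z_d>1\}$. For $z\in E$, the balls $B(x,1/4)$ and $B(z,1/4)$ are disjoint and $h(z)\ge1$. Applying \eqref{e:outside} at $x$ and then at each $z\in E$, we find
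$$
f(x)\ge c_3h(x)\int_Ef(z)k(z)\,dz\ge c_3^2h(x)\int_Ek(z)\,dz\int_{B(x,1/4)}fk\,dy .
$$
Adding this to \eqref{e:outside} finishes the proof. \qed

We prove the upper bound first for bounded functions that are zero near the boundary. For these, the supremum to be absorbed is obviously finite.

\begin{prop}\label{p:upper}
There is a constant $C_9$ with the following property. Let $U\Subset\R^d_+$ be contained in $D(1)$. Let $g\ge0$ be a bounded, universally measurable function on $\R^d_+$ such that $g=0$ on $D(1)\setminus U$ and $g(x)=\E_xg(Y_{\tau_U})$ for $x\in U$. Then
$$
g(x)\le C_9h(x)\int gk\,dy,\qquad x\in D(1/2).
$$
\end{prop}

\pf The function $\rho(y):=1-(|\wt y|\vee y_d)$ is $1$-Lipschitz, and $D(1)=\{y\in\R^d_+:\rho(y)>0\}$. Put
$$
m:=\frac{2N}\gamma,\qquad M:=\int gk\,dy,\qquad K:=\sup_{D(1)}\frac{\rho^mg}{h}.
$$
Then $K<\infty$, because $h$ is bounded away from zero on $U$. Since $\rho\ge1/2$ on $D(1/2)$, it suffices to show that $K\le cM$.

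Fix $x\in U$, and let $r:=\rho(x)/4$, $W:=U\cap B(x,r)$ and $\delta\in(0,r]$. Define
$$
T:=\inf\{t>0:Y_t\ne\partial,\ |Y_t-Y_{t-}|>\delta\},\qquad S:=T\wedge\tau_W .
$$
As $S\le\tau_U$, the strong Markov property gives
\begin{equation}\label{e:split}
g(x)=\E_x[g(Y_S);\,T\le\tau_W]+\E_x[g(Y_S);\,T>\tau_W].
\end{equation}
At most one jump longer than $\delta$ occurs up to time $S$. Thus \eqref{e:levy} yields
\begin{equation}\label{e:bigjump}
\E_x[u(Y_S);\,T\le\tau_W]=\E_x\int_0^S\int_{|y-Y_t|>\delta}u(y)J(Y_t,y)\,dy\,dt
\end{equation}
for all Borel, and hence all universally measurable, functions $u\ge0$.

\medskip
\noindent Step 1: We claim that
\begin{equation}\label{e:small}
\E_x\int_0^Sw(Y_t)\,dt\le c_1\delta^\gamma h(x).
\end{equation}
Let $z_d>\delta$. On the half-shell $\{y:\delta<|y-z|<2\delta,\ y_d>z_d\}$ we have $h(y)\ge h(z)$, and $\sB(z,y)\ge c_2$ by \textbf{(A3)}. Since $\gamma<\alpha$, it follows that
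$$
\int_{|y-z|>\delta}h(y)J(z,y)\,dy\ge c_3\delta^{-\alpha}h(z)\ge c_3\delta^{-\gamma}w(z).
$$
By \eqref{e:bigjump} with $u=h$ and by \eqref{e:mart},
$$
c_3\delta^{-\gamma}\,\E_x\int_0^Sw(Y_t)\1_{\{Y^d_t>\delta\}}\,dt\le\E_xh(Y_S)=h(x).
$$
Lemma \ref{l:occupation} with $\eta=\delta$ bounds the rest of the integral, and \eqref{e:small} follows.

\medskip
\noindent Step 2: For the first term in \eqref{e:split}, we combine \eqref{e:bigjump}, Lemma \ref{l:kernel}(b) and \eqref{e:small}:
$$
\E_x[g(Y_S);\,T\le\tau_W]\le C_3\delta^{-N}M\,\E_x\int_0^Sw(Y_t)\,dt\le c_4\delta^{-N}Mh(x).
$$

\noindent Step 3: Suppose that $T>\tau_W$ and $g(Y_S)>0$. Then $|Y_S-x|\le r+\delta\le\rho(x)/2$, so $Y_S\in D(1)$ and $\rho(Y_S)\ge\rho(x)/2$. As $g$ is zero on $D(1)\setminus U$, the point $Y_S$ lies in $U\setminus W$, hence outside $B(x,r)$. By the definition of $K$, \eqref{e:exit} and \eqref{e:small},
\begin{align*}
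\E_x[g(Y_S);\,T>\tau_W]&\le2^m\rho(x)^{-m}K\,\E_x\big[h(Y_S);\,Y_S\notin B(x,r)\big]\\
&\le c_5\rho(x)^{-m-2}\delta^\gamma Kh(x).
\end{align*}

\noindent Step 4: The constants $c_4$ and $c_5$ do not depend on $x$, $\delta$, $U$ or $g$. Fix $\eps\in(0,1/4]$ with $c_5\eps^\gamma\le1/2$, and take $\delta:=\eps\rho(x)^{2/\gamma}\le r$. Inserting Steps 2 and 3 into \eqref{e:split} and recalling that $m=2N/\gamma$, we get
$$
\frac{\rho(x)^mg(x)}{h(x)}\le c_4\eps^{-N}M+\frac K2 .
$$
The supremum of the left side over $x\in U$ is $K$. Therefore $K\le2c_4\eps^{-N}M$. \qed

\noindent\textbf{Proof of Theorem \ref{t:BHP}.}
By \textbf{(A4)}, the process $r^{-1}(Y_{r^\alpha t}-(\xi,0))$ has the same Dirichlet form as $Y$. It too starts from every point and has absolutely continuous transition probabilities, so the preceding results apply to it with the same constants. We may thus assume that $r=1$ and $\xi=\wt0$.

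For integers $n\ge2$ and $j\ge1$, let $U_n:=\{y\in D(1):y_d>1/n\}\Subset D(2)$ and
$$
g_{n,j}(x):=\E_x\big[(f\wedge j)(Y_{\tau_{U_n}});\,Y_{\tau_{U_n}}\notin D(1)\big],\qquad x\in\R^d_+ .
$$
Outside $U_n$ this function equals $(f\wedge j)\1_{D(1)^c}$. Hence it satisfies the hypotheses of Proposition \ref{p:upper} with $U=U_n$. Moreover, $g_{n,j}\le f$ because $f$ is harmonic. For $x\in D(1/2)\cap U_n$, harmonicity and monotone convergence give
$$
f(x)\le\lim_{j\to\infty}g_{n,j}(x)+\sup_{D(1)\setminus U_n}f\le C_9h(x)\int fk\,dy+\sup_{D(1)\setminus U_n}f .
$$
The last supremum tends to zero as $n\to\infty$, since $f$ vanishes continuously on the compact set $\{(\wt y,0):|\wt y|\le1\}$. Together with Proposition \ref{p:lower}, this shows that
$$
C_8\int fk\,dy\le\frac{f(x)}{x_d^p}\le C_9\int fk\,dy,\qquad x\in D(1/2).
$$
This is \eqref{e:factor}, and the theorem follows with $C_2=C_9/C_8$. \qed

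\end{document}
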